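\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\F{\mathbf{F}}
\def\K{\mathbf{K}}
\def\Z{\mathbf{Z}}
\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\g{\mathfrak{g}}
\def\tfr{\mathfrak{t}}
\def\lfr{\mathfrak{l}}
\def\core{\mathfrak{c}}
\def\slfrak{\mathfrak{sl}}
\def\glfrak{\mathfrak{gl}}
\newcommand{\cost}[1]{\lVert #1\rVert}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\baselineskip=13pt

\title[Logarithmic diameter of classical Lie algebras]{Logarithmic diameter of classical Lie algebras over finite fields}
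\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a classical Lie algebra $\g$ over a finite field of characteristic $p>3$ has diameter $O(\log|\g|)$ with respect to two random elements, with high probability as $|\g|$ tends to infinity. The implied constant depends on neither the rank nor the field. The same bound holds for an arbitrary generating set enlarged by one random element.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Diameters}

Once a set is known to generate a finite algebraic structure, one can ask how quickly it does so. For finite simple groups, Babai's conjecture predicts that words of polylogarithmic length always suffice. For a subset $S$ of a finite Lie algebra $\g$, the role of words is played by \emph{formulas}. Put
\[
S^1=S\cup\{0\},\qquad S^k=\bigcup_{0<j<k}\bigl((S^j+S^{k-j})\cup[S^j,S^{k-j}]\bigr),
\]
where sums and brackets of sets are taken elementwise. Thus $S^k$ consists of the values of formulas with $k$ leaves, built from sums and brackets alone. In particular, multiplication by scalars is not free. The \emph{diameter} $\diam(\g,S)$ is the least $k$ with $S^k=\g$. There are at most $(8|S|+8)^k$ formulas with $k$ leaves, so
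\begin{equation}\label{eq:lower}
\diam(\g,S)\geq \frac{\log|\g|}{\log(8|S|+8)}.
\end{equation}
Dona \cite{Dona} obtained a polylogarithmic upper bound for split classical Lie algebras of fixed type. Barbieri, Jezernik and Mi\v{s}\v{c}i\v{c} \cite{BJM} then proved that every nonabelian finite simple Lie algebra over $\F_p$ has diameter $O((\log|\g|)^{3.11})$ with respect to every generating set, with exponent $2$ when $p$ is fixed. They raise the possibility that the true exponent is $1$.

\subsection{Random generators}

For random generators, \emph{logarithmic diameter is known in bounded rank}. For groups of Lie type this follows from the expansion theorem of Breuillard, Green, Guralnick and Tao \cite{BGGT}. For Lie algebras it was observed for $\slfrak_2(\F_p)$ in \cite{JM} and proved for each fixed type over prime fields in \cite{BJM}. The constant there depends on the type, and for non-split forms a set of primes of small density is excluded. The proof lifts to characteristic zero and uses the Schwartz--Zippel lemma, so it needs $p$ to be large in terms of the rank.

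In unbounded rank, polylogarithmic bounds are available for three random generators of non-orthogonal classical groups over bounded fields \cite{EJ,Eb}. For Lie algebras, the work has concerned generation itself. Generating pairs are constructed in \cite{CJZ,CKS}, and Jezernik and Zozaya \cite{JZ} showed that a random pair generates $\slfrak_n(\F_q)$ with high probability, apart from two small exceptional families. To our knowledge, the best diameter bound for such a pair has been the one valid for all generating sets. Even for $\slfrak_n(\F_5)$, this leaves a gap between $n^2$ and $n^4$.

\subsection{Main results}

Let $q$ be a power of a prime $p>3$. By a \emph{classical Lie algebra} we mean the algebra $\g$ of $\F_q$-points of the Lie algebra of a simple, simply connected algebraic group defined over $\F_q$. This covers the linear, unitary, symplectic, orthogonal and exceptional types, split or not. We show that \eqref{eq:lower} is sharp for almost all pairs.

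\begin{theorem}\label{thm:pair}
There is an absolute constant $C$ such that two independent uniformly random elements $A,B$ of a classical Lie algebra $\g$ satisfy
\[
\diam(\g,\{A,B\})\leq C\log|\g|
\]
with probability $1-o(1)$ as $|\g|\to\infty$.
\end{theorem}

One random element is in fact enough to make any generating set this fast.

\begin{theorem}\label{thm:one}
There is an absolute constant $C$ such that the following holds. Let $S$ be any set that generates a classical Lie algebra $\g$ over $\F_q$, and let $A\in\g$ be uniformly random. Then
\[
\diam(\g,S\cup\{A\})\leq C\log|\g|
\]
with probability $1-o(1)$ as $|\g|\to\infty$, uniformly in $S$.
\end{theorem}

In both theorems the probability of failure is $O(\exp(-cr^{1/6}))$ for all $q$, where $r$ is the rank and $c>0$ is absolute. Since $\g$ is perfect and its centre has dimension at most one, both theorems pass to the quotients $\g/Z(\g)$. These are the finite simple Lie algebras of classical type in characteristic $p>3$ \cite[Chapter IV]{Sel}. We do not treat characteristics $2$ and $3$ or algebras of Cartan type, and we do not decide whether the random element can be removed from Theorem~\ref{thm:one}.

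\subsection{Method of proof}

The starting point is the mechanism of Jezernik and Zozaya \cite{JZ}, who trace it back to Steinberg \cite{St62}. If a difference of eigenvalues of $A$ occurs only once, then a polynomial in $\ad_A$ projects $B$ onto the corresponding root space. On a long Frobenius orbit of eigenvalues, every difference is likely to occur only once. They apply this to one orbit, obtain a special linear block, and use irreducibility to reach the rest of the algebra.

We observe that the first of these steps is as economical as \eqref{eq:lower} allows. By Horner's rule, a polynomial of degree $k$ in $\ad_A$ with coefficients $0$ and $1$, applied to $B$, is a formula with about $2k$ leaves. We therefore apply the mechanism to all long orbits at once. Then the cyclic module $\F_p[\ad_A]B$ contains nearly all root spaces, and these span a subspace from which a boundedly long formula reaches the whole algebra. This last step, proved with character sums, replaces the appeal to irreducibility.

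For large $p$ we must also pay for the coefficients. Replacing $\ad_A$ by $\ad_{A+A}$ doubles a term without changing its degree, and this gives the optimal cost unless $p$ is doubly exponential in the dimension. In the remaining range, we use alternating polynomials to construct a multiple $sA$ with $s$ sufficiently random. Expanding the coefficients in the two bases $2$ and $s$ simultaneously makes the overhead summable.

Finally, for Theorem~\ref{thm:one} the element $B$ is not random. We show that every noncentral element has nonzero components in the relevant root spaces of a random torus.

\subsection{Reader's guide}

Section~\ref{sec:extract} states the extraction principle for root systems. Section~\ref{sec:cost} bounds the cost of a cyclic module, and Section~\ref{sec:bracket} shows how one bracket fills the gaps in a large subspace. Section~\ref{sec:tori} proves that a random element separates most roots. Section~\ref{sec:components} studies the root components of a fixed element. Section~\ref{sec:block} passes from a large block to the whole algebra, and Section~\ref{sec:proof} assembles the proofs.

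\section{Extracting root spaces}\label{sec:extract}

In this section we fix notation and identify the root spaces that a polynomial in $\ad_A$ can reach. Since scalars are not free, the polynomial must have coefficients in the prime field.

\subsection{Notation}

Logarithms are to base $2$, and implied constants are absolute unless a subscript says otherwise. Write $q=p^f$ and $\K=\overline{\F}_q$. Let $G$ be the algebraic group, $F$ its Frobenius map, $\Phi$ its root system, $r$ its rank and $d$ its dimension. Then $\g=\bar\g^F$ with $\bar\g=\operatorname{Lie}(G)$. For any $F$-stable subspace $\bar W$ we write $W=\bar W^F$, which has the same dimension over $\F_q$ as $\bar W$ has over $\K$.

An $F$-stable maximal torus $T$ with Lie algebra $\bar\tfr$ gives a decomposition $\bar\g=\bar\tfr\oplus\bigoplus_{\alpha\in\Phi}\bar\g_\alpha$. We write $x_\alpha$ for the component of $x$ in $\bar\g_\alpha$, and we also view roots as functionals on $\bar\tfr$. There is an automorphism $\sigma$ of $\Phi$ with $F(\bar\g_\alpha)=\bar\g_{\sigma\alpha}$ and
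\[
(\sigma\alpha)(X)=\alpha(X)^q\qquad(X\in\tfr).
\]
For a $\sigma$-stable set $\Psi\subseteq\Phi$, put $\bar W_\Psi=\bigoplus_{\alpha\in\Psi}\bar\g_\alpha$.

We use the following standard consequences of $p>3$ \cite{Sel}. If $\alpha$, $\beta$ and $\alpha+\beta$ are roots, then $[\bar\g_\alpha,\bar\g_\beta]=\bar\g_{\alpha+\beta}$. The line $[\bar\g_\alpha,\bar\g_{-\alpha}]$ is spanned by the coroot $h_\alpha$, and the coroots span $\bar\tfr$. The quotient $\bar\g/Z(\bar\g)$ is simple and is an irreducible $G$-module. The centre is zero unless $\Phi=A_r$ and $p\mid r+1$.

\subsection{The extraction principle}

Call a root $\alpha$ \emph{isolated} at $X\in\tfr$ if $\alpha(X)\neq0$ and
\[
\alpha(X)\neq\beta(X)^{p^j}\qquad\text{for all }\beta\in\Phi,\ 0\leq j<f\text{ with }(\beta,j)\neq(\alpha,0).
\]
Define the \emph{core} of a pair $A,B\in\g$ to be
\[
\core(A,B)=\bigcap_{k\geq0}\ad_A^k\,\F_p[\ad_A]B.
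\]
The next statement is a version of the extraction principle of \cite[Section 2]{JZ}.

\begin{proposition}\label{prop:extract}
Suppose that the semisimple part $X$ of $A$ lies in $\tfr$. Let $\Psi\subseteq\Phi$ be $\sigma$-stable, and suppose that every $\alpha\in\Psi$ is isolated at $X$ and has $B_\alpha\neq0$. Then $W_\Psi\subseteq\core(A,B)$.
\end{proposition}
\begin{proof}
As an $\F_p$-linear operator on $\g$, the map $\ad_A$ has eigenvalues $\beta(X)^{p^j}$ for $\beta\in\Phi$ and $0\leq j<f$, together with zeros. Let $\alpha\in\Psi$, and let $P$ be the minimal polynomial of $\alpha(X)$ over $\F_p$. Since $\alpha$ is isolated, $P$ is a simple factor of the characteristic polynomial of this operator. Hence the $P$-primary component of $\g$ is an irreducible $\F_p[\ad_A]$-module on which $\ad_A$ is invertible, and the projection onto it lies in $\F_p[\ad_A]$.

Again by isolation, $\beta(X)$ is a root of $P$ exactly when $\beta$ lies in the $\sigma$-orbit $O$ of $\alpha$. The generalised eigenspaces of $\ad_A$ are the eigenspaces of $\ad_X$, so the primary component is $W_O$. The projection of $B$ onto it is nonzero. Therefore $W_O\subseteq\F_p[\ad_A]B$, and $\ad_AW_O=W_O$ gives $W_O\subseteq\core(A,B)$. Now sum over the orbits in $\Psi$.
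\end{proof}

\section{The cost of the core}\label{sec:cost}

Throughout this section, $S\subseteq\g$ is any set and $B\in S$. The \emph{cost} $\cost{x}$ is the least $k$ with $x\in(S\cup\{A\})^k$, and the cost of a set is the largest cost of its elements. Both $\cost{x+y}$ and $\cost{[x,y]}$ are at most $\cost x+\cost y$. We show that the core almost always has cost $O(\log|\g|)$.

\subsection{Horner's rule in two bases}

Horner's rule is used for two particular generating sets in \cite[Section 2]{BJM}. We need a version that keeps the degree fixed while the coefficients grow. Fix $s\in\F_q$ and $h\geq1$. For powers of two $a,b$, let
\[
\Sigma(a,b)=\Bigl\{\sum_{i<a}c_is^i \Bigm| c_i\in\Z,\ 0\leq c_i<2^b\Bigr\},\qquad
R(a,b)=\sum_{k<h}\Sigma(a,b)\ad_A^kB,
\]
and consider the cost per binary digit
\[
\gamma(a,b)=\frac{1}{ab}\,\bigl\lVert\ad_A^{a+b-2}R(a,b)\bigr\rVert.
\]

\begin{lemma}\label{lem:horner}
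We have $\gamma(1,1)\leq2h$ and
\[
\gamma(a,2b)\leq\gamma(a,b)+\frac{3}{2a},\qquad
\gamma(2a,b)\leq\gamma(a,b)+\frac{1+\cost{sA}}{2b}.
\]
\end{lemma}
\begin{proof}
An element of $R(1,1)$ can be written as $B_0+[A,B_1+[A,\dots]]$ with $h$ terms $B_k\in\{0,B\}$, which gives the first bound. Let $Q=\ad_A^{a+b-2}R(a,b)$. Since $R(a,2b)=R(a,b)+2^bR(a,b)$ and $R(2a,b)=R(a,b)+s^aR(a,b)$, we have
\[
\ad_A^{a+2b-2}R(a,2b)=\ad_A^bQ+\ad_{A+A}^bQ,\qquad
\ad_A^{2a+b-2}R(2a,b)=\ad_A^aQ+\ad_{sA}^aQ.
\]
These sets have cost at most $2\cost Q+3b$ and $2\cost Q+a(1+\cost{sA})$ respectively. Divide by $2ab$.
\end{proof}

\begin{corollary}\label{cor:horner}
For every $A$, we have $\cost{\core(A,B)}\leq4\log|\g|+3\log p\cdot\log(2\log p)$.
\end{corollary}
\begin{proof}
Take $h=fd$, and let $b$ be the power of two with $\log p\leq b<2\log p$. Then $\Sigma(1,b)=\F_p$, so $R(1,b)=\F_p[\ad_A]B$. The core lies in $\ad_A^{b-1}R(1,b)$, whose cost is at most $b(2fd+\frac32\log b)$.
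\end{proof}

\subsection{Producing a scalar}

The corollary suffices when $\log\log p=O(fd)$. For larger $p$ we need a second base $s$. The use of alternating polynomials to produce scalars comes from the theory of central polynomials \cite{Raz}. We arrange the alternation along a balanced tree, which reduces the size from $d!$ to $2^{O(d)}$.

\begin{lemma}\label{lem:scalar}
There is an absolute integer $C_0$ such that the following holds. Suppose that $\bar\g$ is simple, that $A\neq0$, and that $S\cup\{A\}$ generates $\g$ over $\F_q$. Then there is a formula in $S\cup\{A\}$ with at most $2^{C_0d}$ leaves which is homogeneous in $A$ of some degree $k+1\geq2$ and has value $sA$ for some $s\in\F_q^\times$.
\end{lemma}
\begin{proof}
Call a product of operators $\ad_x$ with $x\in S\cup\{A\}$ a \emph{word}. A subspace of $\bar\g$ invariant under all words is an ideal, so the words span $\End(\g)$ by Burnside's theorem. The span of the words of length at most $j$ grows strictly with $j$ until it stabilises. Thus the words of length at most $d^2$ already span, and we use only these.

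\smallskip\noindent\emph{Step 1: a determinant.}
Take a balanced binary tree with $d$ leaves, and attach an operator $\rho_v\in\End(\g)$ to each vertex $v$. We define an alternating multilinear map $D_v$ with one argument for each leaf below $v$. For a leaf, let $D_v=\rho_v$. For a vertex with children $v',v''$, let
\[
D_v(x_1,\dots,x_j)=\rho_v\sum_I\sgn(I)\,[D_{v'}(x_I),D_{v''}(x_{I^c})],
\]
where $I$ runs over the subsets of the appropriate size and $\sgn(I)$ is the sign of the shuffle. Let $D$ be the map at the root.

The operators can be chosen so that $D\neq0$. Indeed, take $y',y''$ with $[y',y'']\neq0$ and a basis $\phi_1,\dots,\phi_d$ of $\g^*$. Put $y_v=y''$ if $v$ is a right child and $y_v=y'$ otherwise. Let $\rho_v(x)=\phi_i(x)y_v$ at the $i$th leaf, and let $\rho_v$ send $[y',y'']$ to $y_v$ at every other vertex. By induction, $D_v$ is $y_v$ times the wedge product of the $\phi_i$ below $v$. Since $D$ is linear in each $\rho_v$, it is also nonzero for some choice of words $\rho_v$, which we now fix.

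Choose a basis $m_1=A,m_2,\dots,m_d$ of $\g$ consisting of words applied to $A$, and put $w=D(m_1,\dots,m_d)\neq0$. Then $D(x_1,\dots,x_d)=\Delta(x_1,\dots,x_d)w$, where $\Delta$ is the determinant in this basis.

\smallskip\noindent\emph{Step 2: Cramer's rule.}
Choose words $\pi_1,\dots,\pi_d$ such that the vectors $b_i=\pi_iw$ form a basis. Then
\begin{equation}\label{eq:cramer}
\sum_i\pi_iD(b_1,\dots,b_{i-1},A,b_{i+1},\dots,b_d)=\Delta(b_1,\dots,b_d)\,A.
\end{equation}
Write $\deg$ for the degree in $A$. Every summand on the left has degree $k+1$ with
\[
k=\sum_v\deg\rho_v+\sum_j\deg b_j-\deg w,
\]
and $k\geq1$ because $\deg b_j\geq\deg w\geq1$ and $d\geq3$.

\smallskip\noindent\emph{Step 3: the size.}
The signs can be absorbed by interchanging the two sides of a bracket. Suppose that the arguments are formulas of size at most $\lambda$, where $\lambda\geq d^2$. The size $L(j)$ needed at a vertex with $j$ leaves satisfies $L(1)\leq2\lambda$ and $L(j)\leq d^2+2^{j+1}L(\lceil j/2\rceil)$, so $L(d)\leq2^{O(d)}\lambda$. Apply this first to $w$ and then to the left side of \eqref{eq:cramer}.
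\end{proof}

\subsection{The core is cheap}

We use the following familiar sum-product statement (compare \cite{HI}).

\begin{lemma}\label{lem:sumproduct}
If $\Sigma\subseteq\F_q$ and $|\Sigma|>q^{5/6}$, then $\Sigma\Sigma+\Sigma\Sigma+\Sigma\Sigma=\F_q$.
\end{lemma}
\begin{proof}
For a nontrivial additive character $\psi$, Cauchy--Schwarz and Parseval's identity give $|\E_{x,y\in\Sigma}\psi(xy)|\leq q^{1/2}/|\Sigma|<q^{-1/3}$. By Fourier inversion, a sum of three random products takes each value with probability at least $q^{-1}(1-(q-1)q^{-1})>0$.
\end{proof}

\begin{proposition}\label{prop:cost}
There is an absolute constant $C$ such that the following holds. For uniformly random $A\in\g$, the probability that $S\cup\{A\}$ generates $\g$ over $\F_q$ and $\cost{\core(A,B)}>C\log|\g|$ is at most $2^{-d}q^{-1/7}$.
\end{proposition}
\begin{proof}
Put $L=\log p$, and let $C_1\geq4C_0$ be a large absolute constant. If $\log L\leq C_1fd$, then Corollary~\ref{cor:horner} applies to every $A$. So assume that $\log L>C_1fd$. Then $L$ is large, $f\leq\log L$, the algebra $\bar\g$ is simple, and $m=2^{C_0d}$ is at most $L^{1/4}$.

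The core of $A=0$ is zero, and the nonzero $A$ for which $S\cup\{A\}$ generates form a union of orbits of $\F_q^\times$. Fix one such element $A_0$, and let $A=\tau A_0$ with $\tau\in\F_q^\times$ uniformly random. Lemma~\ref{lem:scalar} for $A_0$ provides $s_0\neq0$ and $1\leq k\leq m$ such that $s=\tau^ks_0$ satisfies $\cost{sA}\leq m$. Note that $s$ takes each value with probability at most $m/(q-1)$.

Let $a$ be the least power of two with $a^2m\geq\log q$, and put $b=am$. Then $\log q\leq ab<4\log q$, and $b^2<4fL^{5/4}\leq L^2$. Hence the $2^{ab}$ polynomials that define $\Sigma(a,b)$ are distinct modulo $p$. The proportion of ordered pairs of them that agree at $s$ has expectation at most
\[
2^{-ab}+\frac{(a-1)m}{q-1}\leq\frac{b}{q-1}.
\]
By Markov's inequality, this proportion is less than $q^{-5/6}$ except with probability at most $2Lq^{-1/6}\leq2^{-d}q^{-1/7}$. In that case $|\Sigma(a,b)|>q^{5/6}$. A sum of three products of our polynomials has degree less than $2a$ and nonnegative coefficients less than $3a\cdot2^{2b}\leq2^{4b}$. Lemma~\ref{lem:sumproduct} therefore gives $\Sigma(4a,4b)=\F_q$.

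Take $h=d$, so that $R(4a,4b)=\F_q[\ad_A]B$. By Lemma~\ref{lem:horner}, we have $\gamma(1,m)\leq2d+\frac32\log m$, and for every power of two $j$,
\[
\gamma(2j,2jm)\leq\gamma(j,jm)+\frac{1+m}{2jm}+\frac{3}{4j}\leq\gamma(j,jm)+\frac2j.
\]
These increments are summable, so $\gamma(4a,4b)=O(d)$. The core thus has cost at most $16ab\cdot O(d)=O(d\log q)$.
\end{proof}

\section{Filling in with one bracket}\label{sec:bracket}

We can afford to use elements of the core only boundedly many times. In this section we give two situations in which a subspace $W$ and a single bracket from $[W,W]$ cover a larger algebra. For a functional $\xi$ on a Lie algebra, write $\omega_\xi(x,y)=\xi([x,y])$.

\subsection{Two lemmas}

\begin{lemma}\label{lem:fill}
Let $W$ be a subspace of codimension $k$ in a Lie algebra $\mathfrak h$ over $\F_q$. Suppose that $\omega_\xi|_W$ has rank at least $k$ for every nonzero $\xi\in\mathfrak h^*$ vanishing on $W$. Then $\mathfrak h=W+[W,W]$.
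\end{lemma}
\begin{proof}
Let $\psi$ be a nontrivial additive character, and let $x,y\in W$ be uniformly random. Then $\E\psi(\omega_\xi(x,y))=q^{-\rank\omega_\xi|_W}$. For any $z\in\mathfrak h$ we obtain
\[
\P([x,y]\in z+W)=q^{-k}\sum_{\xi|_W=0}\psi(-\xi(z))\,q^{-\rank\omega_\xi|_W}\geq q^{-k}\bigl(1-(q^k-1)q^{-k}\bigr)>0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:roots}
Let $R$ be an irreducible root system of rank $k$. A nonzero homomorphism from $\Z R$ to an abelian group is nonzero on at least $2k$ roots.
\end{lemma}
\begin{proof}
Let $R_1=-R_1$ be the set of roots with nonzero image. If a root $\beta\notin R_1$ is not orthogonal to $\alpha\in R_1$, then one of $\alpha\pm\beta$ is a root, and this root lies in $R_1$. So every root lies in the real span of $R_1$ or is orthogonal to it. By irreducibility, $R_1$ spans.
\end{proof}

\subsection{Blocks and subspaces of small codimension}

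For a closed, symmetric, $\sigma$-stable subsystem $\Psi\subseteq\Phi$, let $\bar\lfr_\Psi$ be the subalgebra spanned by $\bar W_\Psi$ and the coroots $h_\alpha$ with $\alpha\in\Psi$.

\begin{proposition}\label{prop:block}
If $\Psi$ is irreducible, then $\lfr_\Psi=W_\Psi+[W_\Psi,W_\Psi]$.
\end{proposition}
\begin{proof}
The codimension of $W_\Psi$ in $\lfr_\Psi$ is at most the rank $k$ of $\Psi$. Let $\xi\neq0$ vanish on $W_\Psi$, and extend it to $\bar\lfr_\Psi$. For $\alpha,\beta\in\Psi$, the form $\omega_\xi$ pairs $\bar\g_\alpha$ and $\bar\g_\beta$ nontrivially exactly when $\beta=-\alpha$ and $\xi(h_\alpha)\neq0$. By Lemma~\ref{lem:roots} for the dual root system, its rank on $W_\Psi$ is at least $2k$. Apply Lemma~\ref{lem:fill}.
\end{proof}

\begin{proposition}\label{prop:smallcodim}
If $r\geq9$ and $W\leq\g$ is an $\F_q$-subspace of codimension at most $r/2$, then $\g=W+[W,W]$.
\end{proposition}
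\begin{proof}
Let $\xi\in\g^*$ be nonzero. Give the root lattice a total order compatible with addition, and let $\mu\in\Phi\cup\{0\}$ be the largest weight on whose weight space $\xi$ is nonzero. Let $\Gamma$ be the set of roots $\beta$ such that $\mu-\beta$ is a root and $\xi([\bar\g_\beta,\bar\g_{\mu-\beta}])\neq0$. The matrix of $\omega_\xi$ with rows indexed by $\beta\in\Gamma$ and columns by $\mu-\beta'$, for $\beta'\in\Gamma$, vanishes when $\beta>\beta'$. It has nonzero diagonal, so $\rank\omega_\xi\geq|\Gamma|$.

If $\mu=0$, then $|\Gamma|\geq2r$ by Lemma~\ref{lem:roots}. If $\mu$ is a root, then $|\Gamma|$ is the number of ways of writing $\mu$ as an ordered sum of two roots. In the usual coordinates, this is $2(r-1)$ in type $A_r$. In the other types it is at least $4(r-2)$ for $\mu=\pm\varepsilon_i\pm\varepsilon_j$, and at least $2(r-1)$ for $\mu=\pm\varepsilon_i$ or $\pm2\varepsilon_i$. Restricting to $W$ lowers the rank by at most $r$, so it remains at least $r-2\geq r/2$. Apply Lemma~\ref{lem:fill}.
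\end{proof}

\section{Isolated roots of random elements}\label{sec:tori}

We now show that most roots are isolated at a random element. In \cite{JZ}, repeated differences are excluded by counting characteristic polynomials and roots of linearized polynomials. To treat all types together, we count maximal tori instead, in the manner of Lehrer \cite{Leh}. The input is the following pair of results of Steinberg.

\begin{theorem}[{\cite[Sections 14 and 15]{St68}}]\label{thm:steinberg}
Let $H$ be a connected reductive group over $\F_q$ with $k$ roots. Then $H$ has exactly $q^k$ maximal tori stable under $F$, and $H^F$ has exactly $q^k$ unipotent elements.
\end{theorem}

\subsection{Frobenius twists}

The $\F_p$-linear maps $\tfr\to\K$ form a $\K$-space $\bigoplus_{j\in\Z/f\Z}H_j$, where $H_j$ consists of the maps with $\phi(cX)=c^{p^j}\phi(X)$ for $c\in\F_q$. We have $H_0=\bar\tfr^*$, and taking $p$th powers sends $H_j$ to $H_{j+1}$. Call the maps $\phi^{p^i}$ the \emph{twists} of $\phi$.

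\begin{lemma}\label{lem:twists}
If the twists of $\phi$ span a space of dimension at least $k$, then $\phi(X)=0$ with probability at most $p^{-k}$ for uniformly random $X\in\tfr$.
\end{lemma}
\begin{proof}
If $\phi$ has rank $l$ over $\F_p$, then it is a $\K$-linear combination of $l$ linear maps $\tfr\to\F_p$. All its twists are combinations of the same maps, so $l\geq k$.
\end{proof}

A root $\alpha$ fails to be isolated at $X$ only if $X$ lies in the kernel of one of the maps
\begin{equation}\label{eq:relations}
\phi=\alpha-\beta^{p^j},\qquad \beta\in\Phi\cup\{0\},\quad 0\leq j<f,\quad(\beta,j)\neq(\alpha,0).
\end{equation}

\subsection{Fixed type}

\begin{proposition}\label{prop:fixedtype}
With probability $1-O_\Phi(q^{-1/3})$, a uniformly random $A\in\g$ lies in $\tfr$ for a unique $F$-stable maximal torus $T$, and every root is isolated at $A$.
\end{proposition}
\begin{proof}
Roots are nonzero on $\bar\tfr$, and distinct roots differ there. Indeed, if $\beta\neq\alpha$ is not longer than $\alpha$, then $(\alpha-\beta)(h_\alpha)\in\{1,2,3,4\}$. So each map $\phi$ in \eqref{eq:relations} has a nonzero component in $H_0$ and at most one other nonzero component. A basis of the span of its twists, chosen from among them, must involve every $H_j$. It therefore has at least $f/2$ members. By Lemma~\ref{lem:twists}, all roots are isolated at all but a proportion $fd^2q^{-1/2}$ of the $q^r$ elements of $\tfr$. Such an element has connected centraliser $T$, so it determines $T$. There are $q^{d-r}$ tori by Theorem~\ref{thm:steinberg}, and the claim follows.
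\end{proof}

\subsection{Large rank}\label{sub:large}

Suppose that $r$ exceeds a large absolute constant. As $p$ is odd, we can take $G$ to be $\mathrm{SL}_n$, $\mathrm{Sp}_n$ or $\mathrm{SO}_n$ without changing $\g$. Let $V$ be the natural module of $G^F$. It has dimension $n$ over a field $E$, which is $\F_{q^2}$ in the unitary case and $\F_q$ otherwise. Put $\bar V=\K\otimes_EV$, and set
\[
M=n^{1/6},\qquad N=\lfloor n^{1/3}/2\rfloor.
\]

Given $A\in\g$ with semisimple part $X$, choose $T$ uniformly at random among the $F$-stable maximal tori with $X\in\tfr$. We say that $T$ is \emph{attached} to $A$.

\begin{lemma}\label{lem:sample}
If $A$ is uniformly random, then the attached torus $T$ is uniformly distributed among the $F$-stable maximal tori, and given $T$, the element $X$ is uniformly distributed in $\tfr$.
\end{lemma}
\begin{proof}
Let $X\in\g$ be semisimple. Its centraliser $H=C_G(X)$ is connected and reductive, as one sees from the eigenspaces of $X$ on $\bar V$. The maximal tori of $G$ with $X\in\bar\tfr$ are those of $H$. The Cayley transform $Z\mapsto(1+Z)(1-Z)^{-1}$ is a bijection from the nilpotent elements of $\g$ commuting with $X$ to the unipotent elements of $H^F$. By Theorem~\ref{thm:steinberg}, the number of $A$ with semisimple part $X$ equals the number of choices for $T$. So every pair $(T,X)$ has probability $1/|\g|$.
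\end{proof}

Write the roots in the usual coordinates $\varepsilon_1,\dots,\varepsilon_\nu$, where $\nu=n$ in type $A$ and $\nu=r$ otherwise. The map $\sigma$ permutes these coordinates up to sign, and so induces a permutation of the indices. Call an index \emph{long} if its cycle has length greater than $M$, and \emph{short} otherwise.

Let $\Psi$ be the set of roots that involve only long indices, omitting the roots $\pm\varepsilon_i$ in type $B$. Let $\bar U\leq\bar V$ be the sum of the weight spaces of the weights $\varepsilon_i$ (in type $A$) or $\pm\varepsilon_i$ (in the other types) with $i$ long. Let $\bar U'$ be the sum of the remaining weight spaces. These subspaces are defined over $E$, giving $V=U\oplus U'$. When there are at least three long indices, $\Psi$ is a closed irreducible $\sigma$-stable subsystem, and $\bar\lfr_\Psi$ is the block $\slfrak(\bar U)$, $\mathfrak{sp}(\bar U)$ or $\mathfrak{so}(\bar U)$.

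\begin{lemma}\label{lem:short}
For a uniformly random $F$-stable maximal torus, the number $s$ of short indices satisfies $\E\exp(s/M)=O(1)$.
\end{lemma}
\begin{proof}
The $G^F$-classes of $F$-stable maximal tori correspond to the $F$-conjugacy classes of the Weyl group. The number of tori in the class of $T_w$ is proportional to the size of the class of $w$ divided by $|T_w^F|$ \cite[Section 3.3]{Car}. A uniformly random $w$ induces a uniformly random permutation of the indices, say with cycle lengths $m_1,m_2,\dots$. Up to a factor independent of $w$, the number $|T_w^F|^{-1}$ equals $\Omega=\prod_i(1\pm q^{-m_i})^{-1}$. We must therefore bound $\E_w[\Omega\exp(s/M)]/\E_w\Omega$.

The expected number of $m$-cycles is at most $1/m$, so Jensen's inequality gives $\E_w\Omega\geq\exp(-\sum_mq^{-m}/m)\geq4/5$. For the numerator, we have
\[
\Omega\exp(s/M)\leq\prod_i(1+a_{m_i}),\qquad a_m=\frac{2m}{M}\mathbf 1_{m\leq M}+4q^{-m}.
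\]
If $c_m$ is the number of $m$-cycles, then $\E_w\prod_m\binom{c_m}{k_m}\leq\prod_mm^{-k_m}/k_m!$ for all $k_m\geq0$. Expanding the product, we find that the numerator is at most $\exp(\sum_ma_m/m)\leq\exp(3)$.
\end{proof}

\begin{proposition}\label{prop:isolated}
Let $T$ be attached to a uniformly random $A\in\g$. With probability $1-O(\exp(-cM))$, we have $\dim U'\leq N/2$ and every root in $\Psi$ is isolated at $X$.
\end{proposition}
\begin{proof}
Since $\dim U'\leq2s+1$, the first assertion follows from Lemma~\ref{lem:short} and Markov's inequality. For the second, fix $T$ and $\alpha\in\Psi$, and let $\phi$ be as in \eqref{eq:relations}. Treat the maps $\varepsilon_i^{p^j}$, for $0\leq j<f$, as a formal basis. They are in fact linearly independent, apart from the $f$ relations $\sum_i\varepsilon_i^{p^j}=0$ in type $A$. On vectors with coordinates in $\F_p$, twisting acts as a signed permutation of this basis, and an index in a cycle of length $m$ gives a cycle of length $fm$.

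The vector $\phi$ has at most four nonzero coordinates. We claim that one of them belongs to a long index. This is clear if $j\neq0$ or $\beta=0$. Otherwise, the integer coordinates of $\alpha-\beta$ have absolute value at most $4<p$. If the claim failed, then $\beta$ would agree with $\alpha$ at all long indices. But $\alpha$ has $\ell^1$-norm $2$ and no root has a larger one, so this would force $\beta=\alpha$.

We conclude by the covering argument of the uncertainty principle. A basis of the formal span of the twists, chosen from among them, must involve every coordinate in a cycle of length greater than $fM$. It therefore has at least $fM/4$ members, and the actual span has dimension at least $fM/4-f$. By Lemmas~\ref{lem:twists} and~\ref{lem:sample}, we have $\phi(X)=0$ with probability at most $q^{1-M/4}$. A union bound over the at most $fd^2\leq qd^2$ maps $\phi$ completes the proof.
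\end{proof}

\section{Root components of a fixed element}\label{sec:components}

The other hypothesis of Proposition~\ref{prop:extract} concerns the components $B_\alpha$. The tori of the previous section have laws invariant under $G^F$, so we may fix the torus and replace $B$ by a random conjugate. Write $g\cdot B=\Ad(g)B$. Throughout this section, $B\in\g$ is noncentral and $g\in G^F$ is uniformly random.

\subsection{Fixed type}

\begin{lemma}\label{lem:compfixed}
For every $T$ and every root $\alpha$, we have $\P((g\cdot B)_\alpha=0)=O_\Phi(q^{-1})$.
\end{lemma}
\begin{proof}
The $G$-orbit of $B$ spans $\bar\g$ modulo the centre. Hence the equation $(g\cdot B)_\alpha=0$ defines a proper hyperplane section of the irreducible variety $\Ad(G)\subseteq\End(\bar\g)$. This section has dimension at most $d-1$ and degree $O_\Phi(1)$, so by the Schwartz--Zippel bound for varieties it contains $O_\Phi(q^{d-1})$ points of $\End(\g)$. On the other hand, $|\Ad(G^F)|\gg_\Phi q^d$.
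\end{proof}

\subsection{Large rank}

We return to the setting of Section~\ref{sub:large}. We will use the following consequence of Witt's theorem \cite{Tay}.

\begin{lemma}\label{lem:witt}
The $G^F$-orbit of a linearly independent tuple of at most four vectors in $V$, or in $V^*$, contains a proportion at least $q^{-O(1)}$ of all tuples of that length. In the linear case, the same holds for a pair of such tuples, one in $V$ and one in $V^*$.
\end{lemma}
\begin{proof}
The orbit consists of all independent tuples with the same pairings, since for large $n$ the determinant can be corrected without moving the tuple. Choose the vectors of such a tuple one at a time. Each must lie in an affine subspace of bounded codimension, avoid a subspace of bounded dimension, and possibly have a prescribed norm. On that affine subspace the norm has rank $n-O(1)$, so it takes each value in $\F_q$ with probability at least $1/(2q)$.
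\end{proof}

We first treat elements of bounded rank. The description of the coordinates is the analogue of the block law of \cite[Section 5]{JZ}.

\begin{lemma}\label{lem:lowrank}
If $B$ has rank at most $4$ on $V$ and $\alpha\in\Psi$, then $\P((g\cdot B)_\alpha=0)\leq q^{O(1)-M/2}$.
\end{lemma}
\begin{proof}
Let $\mathcal V=V\oplus V^*$ in the linear case and $\mathcal V=V$ otherwise, viewed as an $\F_q$-space. Then $\K\otimes_{\F_q}\mathcal V$ is $\bar V\oplus\bar V^*$ in type $A$ and $\bar V$ in the other types. It is a sum of weight lines with distinct weights $\pm\varepsilon_i$ and possibly $0$, and $F$ permutes these lines according to $\sigma$. Choose a weight basis permuted by $F$. The coordinates of $u\in\mathcal V$ then satisfy $u_{\sigma\mu}=u_\mu^q$. If $u$ is uniformly random, its coordinates at representatives of the $\sigma$-orbits are independent, and each is uniform in $\F_{q^m}$, where $m$ is the length of the orbit.

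Let $k$ be the rank of $B$. In the linear case, write $B=\sum_{i\leq k}v_i\otimes v_i^*$ with independent $v_i\in V$ and independent $v_i^*\in V^*$, and put $u_i=(v_i,v_i^*)$ and $c_{ij}=\delta_{ij}$. In the other cases $B$ is skew-adjoint, so $B=\sum_{i,j}c_{ij}u_i\otimes\langle\,\cdot\,,u_j\rangle$, where the $u_i$ form a basis of its image and $(c_{ij})$ is invertible. Write $\alpha=\mu+\mu'$, where $\mu$ and $\mu'$ are weights with long indices, and $\mu$ is a weight of $\bar V$. Then $B_\alpha$ vanishes exactly when
\begin{equation}\label{eq:entry}
\sum_{i,j}c_{ij}(u_i)_\mu(u_j)_{\mu'}=0.
\end{equation}
Conjugating $B$ replaces $(u_i)$ by a random tuple from its orbit. By Lemma~\ref{lem:witt}, at the price of a factor $q^{O(1)}$ we may take the $u_i$ to be independent and uniform in $\mathcal V$.

If $\mu$ and $\mu'$ lie in different orbits, then \eqref{eq:entry} is a nonzero bilinear equation in independent variables, each uniform on more than $q^M$ values. It holds with probability at most $2q^{-M}$. Suppose that they lie in one orbit, of length $m>M$. After possibly transposing $(c_{ij})$, the equation becomes $\sum c_{ij}x_ix_j^{q^l}=0$, where $0\leq l\leq m/2$ and the $x_i$ are independent and uniform in $\F_{q^m}$. This polynomial is nonzero. For $l>0$ its monomials are distinct, and $l=0$ occurs only in the symplectic case, where $(c_{ij})$ is symmetric. By the Schwartz--Zippel lemma it vanishes with probability at most $2q^{-m/2}$.
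\end{proof}

A differencing argument reduces the general case to this one.

\begin{proposition}\label{prop:components}
For every noncentral $B$ and every $\alpha\in\Psi$, we have
\[
\P((g\cdot B)_\alpha=0)\leq q^{O(1)-M/4}.
\]
\end{proposition}
\begin{proof}
In the linear case, regard every vector as singular and put $w^\perp=V$ for all $w$. There is a singular vector $w$ with $Bw\notin Ew$. Otherwise, any two orthogonal singular vectors would be eigenvectors with the same eigenvalue. The singular vectors span $V$ and are connected under orthogonality, so $B$ would be scalar.

Let $H\leq G^F$ be the unipotent radical of the stabiliser of the line $Ew$. Each $h\in H$ acts on $w^\perp$ by $x\mapsto x+\phi_h(x)w$, and $h\mapsto\phi_h$ is a homomorphism onto the dual of $w^\perp/Ew$. In particular $\rank(h-1)\leq2$, so $h\cdot B-B$ has rank at most $4$. Suppose that $h$ commutes with $B$. For every $x\in w^\perp$ with $Bx\in w^\perp$, we get $\phi_h(x)Bw=\phi_h(Bx)w$, and hence $\phi_h(x)=0$. These $x$ form a subspace of codimension at most one in $w^\perp$. So a random $h\in H$ commutes with $B$ with probability at most $q^{3-n}$.

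Let $\delta$ be the probability in the statement, and let $h,h'\in H$ be independent and uniformly random. By Cauchy--Schwarz over the cosets of $H$,
\[
\delta^2\leq\P\bigl((gh\cdot B)_\alpha=(gh'\cdot B)_\alpha=0\bigr)\leq\P\bigl((g\cdot(h\cdot B-h'\cdot B))_\alpha=0\bigr).
\]
The element $h\cdot B-h'\cdot B$ has rank at most $4$, and it is zero with probability at most $q^{3-n}$. Lemma~\ref{lem:lowrank} gives $\delta^2\leq q^{3-n}+q^{O(1)-M/2}$.
\end{proof}

\section{From the block to the whole algebra}\label{sec:block}

We remain in large rank. The previous sections provide the block $\lfr_\Psi$, which misses only $U'$. We reach the rest by bracketing this block with one element that is far from scalar. The \emph{support} of $Y\in\g$ is $\supp Y=\min_{\lambda\in\K}\rank(Y-\lambda)$, computed on $\bar V$.

\subsection{A cheap element of large support}

\begin{lemma}\label{lem:support}
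If $S$ generates $\g$ over $\F_q$, then $S^d$ contains an element of support at least $N$.
\end{lemma}
\begin{proof}
Let $K=2N^2n+2$. Then $NK\leq d$, because $d\geq n(n-1)/2$. By a \emph{monomial} we mean a left-normed bracket of at most $K$ elements of $S$. The span of the brackets of length at most $j$ grows strictly with $j$ until it is $\g$, so the monomials span a space of dimension at least $K$. We may assume that every monomial $Z$ has support less than $N$. Write $Z^\circ=Z-\lambda$ for its shift of rank less than $N$.

We choose monomials $Z_i$, vectors $v_i\in\bar V$ and functionals $\phi_i\in\bar V^*$ for $i=1,\dots,N$ in turn. Let $P\leq\bar V$ and $Q\leq\bar V^*$ be the subspaces killed by all $Z_j^\circ$ with $j<i$. Both have codimension at most $N^2$. The operators $Z$ for which some shift $Z-\lambda$ pairs $Q$ and $P$ to zero form a space of dimension at most $2N^2n+1$. Take a monomial $Z_i$ outside this space, and then $v_i\in P$ and $\phi_i\in Q$ with $\phi_i(Z_i^\circ v_i)\neq0$.

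For $c_1,\dots,c_N\in\{0,1\}$, put $Y^\circ=\sum_jc_jZ_j^\circ$ and consider the matrix $(\phi_i(Y^\circ v_l))_{i,l}$. The term $Z_j^\circ$ affects only the entries with $i,l\leq j$. So the principal minor on $\{j,\dots,N\}$ depends only on $c_j,\dots,c_N$. It is affine in $c_j$, with slope $\phi_j(Z_j^\circ v_j)$ times the minor on $\{j+1,\dots,N\}$. We can therefore choose $c_N,\dots,c_1$ successively so that all these minors are nonzero. Then $N\leq\rank Y^\circ\leq N^2\leq n/2$. Hence $Y=\sum_jc_jZ_j$ has support at least $N$, and it lies in $S^{NK}\subseteq S^d$.
\end{proof}

\subsection{Bracketing with the block}

Write operators in block form with respect to $V=U\oplus U'$. Say that $Y$ is \emph{transverse} to $T$ if $Y_{12}\colon U'\to U$ is injective and $Y_{21}\colon U\to U'$ is surjective.

\begin{lemma}\label{lem:transverse}
Suppose that $\supp Y\geq N$ and $\dim U'\leq N/2$. Then $Y$ is transverse to a uniformly random $G^F$-conjugate of $T$ with probability at least $1-q^{O(1)-N/2}$.
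\end{lemma}
\begin{proof}
Injectivity fails exactly when $v,Yv\in U'$ for some $v\neq0$. There are at most $|E|^{n-N+1}$ eigenvectors $v$ of $Y$ in $V$. By Lemma~\ref{lem:witt}, each lies in a random conjugate of $U'$ with probability at most $q^{O(1)}|E|^{N/2-n}$. For each of the at most $|E|^n$ other vectors, the independent pair $v,Yv$ lies in that conjugate with probability at most $q^{O(1)}|E|^{N-2n}$. The total is at most $q^{O(1)-N/2}$. Surjectivity is the same statement for the transpose of $Y$ and the annihilator of $U$ in $V^*$.
\end{proof}

\begin{proposition}\label{prop:spread}
Suppose that $\dim U'\leq N/2$ and that $Y$ is transverse to $T$. Then the subspace $W=\lfr_\Psi+[\lfr_\Psi,Y]$ satisfies $\g=W+[W,W]$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:smallcodim}, it suffices to show that the annihilator of $\bar W$ has dimension at most $r/2$. The trace form identifies $\bar\g^*$ with $\glfrak(\bar V)/\K$ in type $A$ and with $\bar\g$ in the other types. In either case, $\xi$ annihilates $\bar\lfr_\Psi$ exactly when $\xi_{11}$ is scalar, and this scalar is zero outside type $A$.

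Let $\xi$ annihilate $\bar W$, and represent it by an operator with $\xi_{11}=0$. Since $[Y,\xi]$ annihilates $\bar\lfr_\Psi$, the block
\[
[Y,\xi]_{11}=Y_{12}\xi_{21}-\xi_{12}Y_{21}
\]
is scalar. Its rank is at most $N<\dim U$, so it is zero. As $Y_{21}$ is surjective, the image of $\xi_{12}$ lies in that of $Y_{12}$, and so $\xi_{12}=Y_{12}Z$ for some $Z\in\End(\bar U')$. Injectivity of $Y_{12}$ then gives $\xi_{21}=ZY_{21}$. Thus $\xi$ is determined by $Z$ and $\xi_{22}$, and the annihilator has dimension at most $N^2/2\leq r/2$.
\end{proof}

\section{The main theorems}\label{sec:proof}

We now combine the preceding sections, first in large rank and then for a fixed type. The diameter constant is absolute in both cases.

\begin{theorem}\label{thm:large}
There are absolute constants $C,c,r_0>0$ such that the following holds. Let $r\geq r_0$, and let $S\subseteq\g$ be a set such that $S^d$ contains an element $Y$ of support at least $N$. Then a uniformly random $A\in\g$ satisfies $\diam(\g,S\cup\{A\})\leq C\log|\g|$ with probability $1-O(\exp(-cr^{1/6}))$.
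\end{theorem}
\begin{proof}
Since $Y$ is not scalar, $S$ contains a noncentral element $B$. Let $T$ be attached to $A$. By Lemma~\ref{lem:sample}, it is uniformly distributed within its $G^F$-class. Apply Proposition~\ref{prop:isolated}, Proposition~\ref{prop:components} with a union bound over $\Psi$, and Lemma~\ref{lem:transverse}. With probability $1-O(\exp(-cr^{1/6}))$, we have $\dim U'\leq N/2$, every $\alpha\in\Psi$ is isolated and has $B_\alpha\neq0$, and $Y$ is transverse to $T$.

On this event, Propositions~\ref{prop:extract}, \ref{prop:block} and~\ref{prop:spread} give
\[
W_\Psi\subseteq\core(A,B),\qquad \lfr_\Psi=W_\Psi+[W_\Psi,W_\Psi],\qquad \g=W+[W,W],
\]
where $W=\lfr_\Psi+[\lfr_\Psi,Y]$. Hence $S\cup\{A\}$ generates $\g$, and
\[
\cost\g\leq3\cost W\leq6\cost{\lfr_\Psi}+3\cost Y\leq18\cost{\core(A,B)}+3d.
\]
By Proposition~\ref{prop:cost}, this is $O(\log|\g|)$ outside a further event of probability at most $2^{-d}$.
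\end{proof}

\begin{theorem}\label{thm:fixed}
There is an absolute constant $C$ such that the following holds. Let $B\in\g$ be noncentral. Then a uniformly random $A\in\g$ satisfies $\diam(\g,\{A,B\})\leq C\log|\g|$ with probability $1-O_\Phi(q^{-1/7})$.
\end{theorem}
\begin{proof}
The event in Proposition~\ref{prop:fixedtype} is invariant under conjugation, so on this event $T$ is uniformly distributed within its class. Together with Lemma~\ref{lem:compfixed}, this shows that with probability $1-O_\Phi(q^{-1/3})$ every root $\alpha$ is isolated at $A$ and has $B_\alpha\neq0$. Propositions~\ref{prop:extract} and~\ref{prop:block} with $\Psi=\Phi$ then show that $A$ and $B$ generate $\g$ and that $\cost\g\leq3\cost{\core(A,B)}$. Apply Proposition~\ref{prop:cost}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:pair} and~\ref{thm:one}]
Suppose first that $r\geq r_0$. A generating set satisfies the hypothesis of Theorem~\ref{thm:large} by Lemma~\ref{lem:support}. So does $S=\{B\}$ for almost every $B$. Indeed, if $\rank(B-\lambda)<N$, then $\lambda$ is unique and hence lies in $E$. There are thus at most $|E|^{2Nn+1}$ elements of support less than $N$, out of $q^d\geq q^{n(n-1)/2}$. In both theorems, the probability of failure is therefore $O(\exp(-cr^{1/6}))$ for all $q$.

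Given $\epsilon>0$, this probability is less than $\epsilon$ once $r\geq r_1(\epsilon)$. Only finitely many root systems have smaller rank, and for these $|\g|\to\infty$ means $q\to\infty$. Every generating set contains a noncentral element, and a random element is noncentral with probability at least $1-q^{-2}$. Theorem~\ref{thm:fixed} completes the proof, with a constant $C$ that does not depend on $\epsilon$.
\end{proof}

\begin{thebibliography}{BGGT15}

\bibitem[BJM25]{BJM}
M.~Barbieri, U.~Jezernik and M.~Mi\v{s}\v{c}i\v{c}, \emph{Diameter bounds for finite simple Lie algebras}, arXiv:2509.15351.

\bibitem[BGGT15]{BGGT}
E.~Breuillard, B.~Green, R.~Guralnick and T.~Tao, \emph{Expansion in finite simple groups of Lie type}, J. Eur. Math. Soc. \textbf{17} (2015).

\bibitem[CJZ25]{CJZ}
O.~Cantor, U.~Jezernik and A.~Zozaya, \emph{Two-generation of traceless matrices over finite fields}, Linear Algebra Appl. (2025), arXiv:2404.11240.

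\bibitem[Car85]{Car}
R.~W.~Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

\bibitem[CKS26]{CKS}
R.~K.~Choudhary, H.~Kishnani and A.~Singh, \emph{2-generation of Chevalley Lie algebras over finite fields}, arXiv:2610.35537.

\bibitem[Don23]{Dona}
D.~Dona, \emph{A sum-bracket theorem for simple Lie algebras}, J. Algebra \textbf{631} (2023).

\bibitem[Ebe23]{Eb}
S.~Eberhard, \emph{Diameter of classical groups generated by transvections}, arXiv:2308.07086.

\bibitem[EJ22]{EJ}
S.~Eberhard and U.~Jezernik, \emph{Babai's conjecture for high-rank classical groups with random generators}, Invent. Math. \textbf{227} (2022).

\bibitem[HI08]{HI}
D.~Hart and A.~Iosevich, \emph{Sums and products in finite fields: an integral geometric viewpoint}, Contemp. Math. \textbf{464} (2008).

\bibitem[JM25]{JM}
U.~Jezernik and M.~Mi\v{s}\v{c}i\v{c}, \emph{Random Lie bracket on $\slfrak_2(\F_p)$}, preprint, 2025.

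\bibitem[JZ26]{JZ}
U.~Jezernik and A.~Zozaya, \emph{Random generation of the special linear Lie algebra over finite fields}, arXiv preprint, June 2026.

\bibitem[Leh92]{Leh}
G.~I.~Lehrer, \emph{Rational tori, semisimple orbits and the topology of hyperplane complements}, Comment. Math. Helv. \textbf{67} (1992).

\bibitem[Raz94]{Raz}
Yu.~P.~Razmyslov, \emph{Identities of algebras and their representations}, Transl. Math. Monogr. \textbf{138}, Amer. Math. Soc., 1994.

\bibitem[Sel67]{Sel}
G.~B.~Seligman, \emph{Modular Lie algebras}, Springer, 1967.

\bibitem[Ste62]{St62}
R.~Steinberg, \emph{Generators for simple groups}, Canad. J. Math. \textbf{14} (1962).

\bibitem[Ste68]{St68}
R.~Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. \textbf{80} (1968).

\bibitem[Tay92]{Tay}
D.~E.~Taylor, \emph{The geometry of the classical groups}, Heldermann, 1992.

\end{thebibliography}

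\end{document}
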